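\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\gr}{{\underline{G}}}
\newcommand{\betti}{b^{(2)}}
\newcommand{\tor}{\operatorname{Tor}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}

\begin{document}
\title{L$^2$-Betti Numbers of Groupoids via Simple Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sauer defined the $L^2$-Betti numbers of a discrete measured groupoid as
dimensions of Tor-modules over the groupoid ring. He proved a restriction
formula for them and showed that the orbit equivalence relation of a free
probability measure preserving action has the same $L^2$-Betti numbers as the
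group. Together these give Gaboriau's theorem on weakly orbit equivalent
groups. We give a short proof of both results. It uses resolutions induced from
the ring of simple functions, over which every module is flat. The chain
complex of a dense subring is then a subcomplex of the chain complex of the
groupoid ring, and the quotient has dimension zero in each degree. No spectral
sequence or rank completion is needed.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The $L^2$-Betti numbers of a countable group $G$ go back to Cheeger and
Gromov~\cite{CG}. With L\"uck's dimension function~\cite{Lu98},~\cite{Lu02}
for modules over the group von Neumann algebra $\NC(G)$ they take the form
\[\betti_n(G)=\dim_{\NC(G)}\tor_n^{\CC G}\bigl(\NC(G),\CC\bigr).\]
Gaboriau~\cite{Ga} extended them to measure preserving equivalence relations
by geometric means. Sauer~\cite{Sa} then gave an algebraic definition for
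every discrete measured groupoid $\gr$ with space of objects $(X,\mu)$:
\[\betti_n(\gr)=\dim_{\NC(\gr)}\tor_n^{\CC\gr}\bigl(\NC(\gr),L^\infty(X)\bigr).\]
The notation is explained in section~\ref{sec:groupoids}. This article gives a
new proof of the main results of~\cite{Sa}, which are the following three
theorems. They hold for all $n\ge0$, infinite values included, and without any
assumption of ergodicity or finiteness.

\begin{thm}\label{intro1}
If $Y\subset X$ is a Borel set whose saturation $t(s^{-1}(Y))$ is conull, then
\[\betti_n(\gr)=\mu(Y)\cdot\betti_n(\gr_{|Y}).\]
\end{thm}

\begin{thm}\label{intro2}
Let $\RC$ be the orbit equivalence relation of an essentially free, measure
preserving action of a countable group $G$ on a standard probability space.
Then $\betti_n(G)=\betti_n(\RC)$.
\end{thm}

Two such actions $G\curvearrowright(X,\mu)$ and $H\curvearrowright(X',\mu')$
are \emph{weakly orbit equivalent} if their orbit equivalence relations become
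isomorphic after restriction to Borel sets $Y\subset X$, $Y'\subset X'$ that
meet almost every orbit and carry the normalized measures. For $Y=X$ and
$Y'=X'$ this is \emph{orbit equivalence}. By the two theorems above, the
$n$-th $L^2$-Betti number of the common restriction is both
$\betti_n(G)/\mu(Y)$ and $\betti_n(H)/\mu'(Y')$. This proves

\begin{thm}[Gaboriau~\cite{Ga}]\label{intro3}
For weakly orbit equivalent actions as above,
\[\betti_n(G)=\frac{\mu(Y)}{\mu'(Y')}\cdot\betti_n(H).\]
In particular, orbit equivalence implies $\betti_n(G)=\betti_n(H)$.
\end{thm}

The strategy for theorem~\ref{intro2} is Sauer's. The algebraic crossed
product $L^\infty(X)*G$ is dense in $\CC\RC$, in the sense of
definition~\ref{dense}, and one has to show that passing to a dense subring
does not change the dimension of Tor. This is the hard step. In~\cite{Sa} it
is done by first replacing a module by a dense submodule, using dimension
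shifting, and then changing the ring, using a spectral sequence. A second
spectral sequence and an approximate Morita theory give theorem~\ref{intro1}.
Thom~\cite{Th} works instead with derived functors on a category of rank
complete modules. The shortest version known to us is that of Neshveyev and
Rustad~\cite[lemmas 1.1--1.4, remark 1.5]{NR}; see~\cite{Ta} for its use with
groupoids. There one shows that rank completion is exact, sends projective
modules to projective objects, and is compatible with tensor products up to
dimension, and one then argues with acyclic resolutions. Gaboriau's own proof
concerns his geometric definition, which is identified with Sauer's
in~\cite{NR}. For a cohomological approach see~\cite{KPV}.

We avoid this machinery by a choice of resolution. Let $B\subset L^\infty(X)$
be the ring of simple functions. Since $B$ contains all projections of
$L^\infty(X)$, inducing from $B$ preserves density. Since every $B$-module is
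flat, it also preserves inclusions and produces flat modules. So the two
Tor-modules to be compared are the homology of a complex and of a subcomplex,
with zero-dimensional quotient (theorem~\ref{comparison}). This changes the
ring and the module in one step. The change of ring gives
theorem~\ref{intro2}. The change of module gives theorem~\ref{intro1}, because
on a suitable dense submodule of $L^\infty(X)$ the Morita argument works
exactly. Apart from textbook facts on flat modules and von Neumann algebras,
we quote only the additivity and cofinality of dimension and the
Lusin--Novikov theorem. No result of~\cite{Sa},~\cite{Th} or~\cite{NR} is
used.

Several ingredients are borrowed. Density comes from Sauer's local
criterion~\cite[theorem 2.4]{Sa} and Thom's rank metric. The elementary
lemmas~\ref{induction} and~\ref{bisections} and the density statements in
section~\ref{sec:betti} are versions of facts in~\cite{Lu98} and~\cite{Sa},
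reproved here. Our resolution is a form of Hochschild's relative bar
resolution~\cite{Ho}, which Berm\'udez~\cite{Be} used for groupoid rings
relative to $L^\infty(X)$. What we believe to be new is the direct proof of
theorem~\ref{comparison} by working over $B$, and the resulting short route to
the restriction formula.

\section{Dimension Theory and Induction}

Modules are left modules unless stated otherwise. Let $\NC$ be a von Neumann
algebra with a faithful normal tracial state $\tau$.

\begin{thm}[{L\"uck~\cite[theorem 0.6]{Lu98},~\cite[theorem 6.7]{Lu02}}]\label{lueck}
The dimension $\dim_\NC(V)\in[0,\infty]$, defined for all $\NC$-modules $V$,
has the following properties.
\begin{enumerate}[(i)]
\item $\dim_\NC(\NC^ke)=\sum_i\tau(e_{ii})$ for every projection
$e\in M_k(\NC)$.
\item Additivity: $\dim_\NC(V)=\dim_\NC(U)+\dim_\NC(V/U)$ for $U\subset V$.
\item Cofinality: if $V$ is the directed union of submodules $V_i$, then
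$\dim_\NC(V)=\sup_i\dim_\NC(V_i)$.
\end{enumerate}
\end{thm}

Hence subquotients and arbitrary sums of zero-dimensional modules are
zero-dimensional. The next lemma treats subalgebras and corners together;
compare \cite[theorem 6.29]{Lu02} and \cite[theorems 2.5, 2.6, 2.9]{Sa}.

\begin{lem}\label{induction}
Let $p\in\NC$ be a non-zero projection, and let $\MC\subset p\NC p$ be a von
Neumann subalgebra with unit $p$ and trace $\tau/\tau(p)$. For every chain
complex $C_\bullet$ of $\MC$-modules,
\[\dim_\NC H_n(\NC p\otimes_\MC C_\bullet)=\tau(p)\cdot\dim_\MC H_n(C_\bullet).\]
\end{lem}

\begin{proof}
It suffices to show that the functor $T=\NC p\otimes_\MC-$ is exact and that
\begin{equation}\label{scaling}
\dim_\NC(TV)=\tau(p)\cdot\dim_\MC(V)
\end{equation}
for all $\MC$-modules $V$. Let $K\subset\MC^l$ be generated by the rows of a
$k\times l$ matrix $a$, and let $e\in M_k(\MC)$ be the range projection of $a$.
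Then $ea=a$, and a row $x\in\NC^k$ satisfies $xa=0$ if and only if $xe=0$.
Thus $x\mapsto xa$ is an isomorphism $\MC^ke\to K$, and it identifies
$TK\to T(\MC^l)$ with the injective map $\NC^ke\to(\NC p)^l$, $x\mapsto xa$.

For $l=1$ this is the criterion for flatness by finitely generated
ideals~\cite[(4.12)]{La}, so $T$ is exact. For any $l$ it
gives~\eqref{scaling} for $V=K$, by~\ref{lueck}(i). Since $T$ is exact and
commutes with direct limits, \eqref{scaling} passes to all submodules of
$\MC^l$ by cofinality, then to all finitely generated modules by additivity,
and then to all modules by cofinality.
\end{proof}

\section{Groupoid Rings and Bisections}\label{sec:groupoids}

Let $\gr$ be a standard Borel groupoid with space of objects $X\subset\gr$,
whose source and target maps $s,t$ have countable fibres. As in~\cite{Sa}, the
product $gh$ is defined when $t(g)=s(h)$. A \emph{bisection} is a Borel set
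$E\subset\gr$ on which $s$ and $t$ are injective. We call $\gr$ a
\emph{discrete measured groupoid} if $X$ carries a probability measure $\mu$
with $\mu(s(E))=\mu(t(E))$ for all bisections $E$. Integrating the counting
measures on the fibres of $s$ gives a measure on $\gr$, and functions that
agree almost everywhere are identified.

The Lusin--Novikov theorem~\cite[18.10, 18.14]{Ke} states that a
countable-to-one Borel map of standard Borel spaces sends Borel sets to Borel
sets, and that its domain has a countable Borel partition on whose pieces it
is injective. Applying it to $s$ and $t$, we fix a partition of $\gr$ into
bisections $D_1,D_2,\ldots$.

The \emph{groupoid ring} $\CC\gr$ consists of the bounded Borel functions on
$\gr$ whose support meets the fibres of $s$ and $t$ in sets of uniformly
bounded size. It contains $L^\infty(X)$ as the functions supported on $X$. Its
product, its involution and its action on $L^\infty(X)$ are
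\[(rr')(g)=\sum_{hh'=g}r(h)r'(h'),\qquad r^*(g)=\overline{r(g^{-1})},\qquad
(r\cdot a)(x)=\sum_{s(g)=x}r(g)\,a(t(g)).\]
Left convolution on $L^2(\gr)$ generates the von Neumann algebra $\NC(\gr)$,
which has a faithful normal tracial state with $\tau(r)=\int_Xr\,d\mu$;
see~\cite{FM} and~\cite[section 2]{Ta}. From now on we write
\[B\ \subset\ A=L^\infty(X)\ \subset\ R=\CC\gr\ \subset\ \NC=\NC(\gr),\]
where $B$ is the ring of measurable functions with finitely many values.

For a Borel set $Y\subset X$ of positive measure, the \emph{restriction}
$\gr_{|Y}=s^{-1}(Y)\cap t^{-1}(Y)$ carries the measure $\mu_{|Y}/\mu(Y)$. With
$p=\chi_Y$ we have $\CC\gr_{|Y}=pRp$, and $L^\infty(Y)=pA$ as a module over
this ring. Also $\NC(\gr_{|Y})=p\NC p$ with the trace $\tau/\tau(p)$, because
the GNS construction recovers a tracial von Neumann algebra from any weakly
dense $*$-subalgebra and its trace.

\begin{lem}\label{bisections}\hfill
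\begin{enumerate}[(i)]
\item Every $r\in R$ is a finite sum of elements $a\chi_E$, where $a\in A$ and
$E$ is a bisection contained in the support of $r$.
\item For such an element $r=a\chi_E$ and a projection $f\in B$ there is a
projection $f'\in B$ with $\tau(f')\ge\tau(f)$ and $f'r=f'rf$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Order each fibre of $s$ and of $t$ by the index of the set $D_i$ in which
an element lies. Let $W$ be the support of $r$. Let $E_{jk}$ consist of those
$g\in W$ that are the $j$-th element of $W$ in their $s$-fibre and the $k$-th
in their $t$-fibre. Finitely many of these bisections partition $W$. On a
bisection $E$ the function $r$ agrees with $a\chi_E$, where $a$ is
$r\circ(s_{|E})^{-1}$ extended by zero.

(ii) Write $1-f=\chi_Z$ and $E'=E\cap t^{-1}(Z)$. Then $r(1-f)=a\chi_{E'}$ is
annihilated on the left by $f'=1-\chi_{s(E')}$, and
$\mu(s(E'))=\mu(t(E'))\le\mu(Z)$.
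\end{proof}

\section{Homological Algebra over the Simple Functions}

\begin{lem}\label{flat}
Every $B$-module is flat.
\end{lem}

\begin{proof}
The ideal generated by finitely many simple functions is $B\chi_Z$, where $Z$
is the union of their supports. It is a direct summand of $B$, so every module
satisfies the criterion for flatness by finitely generated ideals.
\end{proof}

\begin{defi}\label{dense}
A submodule $L$ of a $B$-module $M$ is \emph{dense} if for all $m\in M$ and
$\epsilon>0$ there is a projection $e\in B$ with $\tau(1-e)<\epsilon$ and
$em\in L$. A \emph{dense subring} of $R$ is a subring $S\supset B$ that is
dense in $R$ as a left $B$-module.
\end{defi}

Density need only be checked on additive generators of $M$: if $e$ works for
$m$ and $e'$ for $m'$, then $ee'(m+m')\in L$ and
$\tau(1-ee')\le\tau(1-e)+\tau(1-e')$.

\begin{lem}\label{step}
Let $S\subset R$ be a dense subring and $L\subset M$ a dense inclusion of
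$B$-modules.
\begin{enumerate}[(i)]
\item The map $S\otimes_BL\to R\otimes_BM$ is injective with dense image.
\item The map $\NC\otimes_BL\to\NC\otimes_BM$ is injective, and its cokernel
has $\NC$-dimension zero.
\end{enumerate}
\end{lem}

\begin{proof}
Both maps are injective by~\ref{flat}.

(i) By~\ref{bisections}(i) it suffices to consider $r\otimes m$ with
$r=a\chi_E$ for a bisection $E$. Choose projections $e,f\in B$ of trace greater
than $1-\epsilon$ with $er\in S$ and $fm\in L$, and take $f'$
from~\ref{bisections}(ii). Then $\tau(1-ef')<2\epsilon$ and
\[ef'(r\otimes m)=ef'rf\otimes m=f'(er)\otimes fm\in S\otimes_BL.\]

(ii) The cokernel is the sum of the modules $\NC\xi$, where $\xi$ is the class
of some $1\otimes m$. If $e\in B$ is a projection with $em\in L$, then
$e\xi=0$, so $\NC\xi$ is a quotient of $\NC(1-e)$. Hence
$\dim_\NC(\NC\xi)\le\tau(1-e)$, which can be made arbitrarily small.
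\end{proof}

\begin{thm}\label{comparison}
Let $S\subset R$ be a dense subring, $M$ an $R$-module and $L\subset M$ a dense
$S$-submodule. Then
\[\dim_\NC\tor_n^S(\NC,L)=\dim_\NC\tor_n^R(\NC,M).\]
\end{thm}

\begin{proof}
Starting with $L_0=L$ and $M_0=M$, define $L_{k+1}$ and $M_{k+1}$ as the
kernels of the multiplication maps:
\[\begin{array}{ccccccccc}
0&\to&L_{k+1}&\to&S\otimes_BL_k&\to&L_k&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&M_{k+1}&\to&R\otimes_BM_k&\to&M_k&\to&0.
\end{array}\]
Suppose the right vertical map is a dense inclusion. Then so is the middle one
by~\ref{step}(i), and so is the left one because
$L_{k+1}=M_{k+1}\cap(S\otimes_BL_k)$. By induction $L_k$ is dense in $M_k$ for
every $k$.

Splicing the rows gives an $S$-resolution $Q_k=S\otimes_BL_k$ of $L$, an
$R$-resolution $P_k=R\otimes_BM_k$ of $M$, and a chain map
$Q_\bullet\to P_\bullet$. These resolutions are flat, since
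$-\otimes_SQ_k=-\otimes_BL_k$ and $-\otimes_RP_k=-\otimes_BM_k$ are exact
by~\ref{flat}. So they compute Tor~\cite[lemma 3.2.8]{We}. In degree $k$ the
induced chain map
\[\NC\otimes_SQ_\bullet\longrightarrow\NC\otimes_RP_\bullet\]
is $\NC\otimes_BL_k\to\NC\otimes_BM_k$. By~\ref{step}(ii) it is injective, and
the quotient complex consists of zero-dimensional modules. Thus the homology of
the quotient is zero-dimensional, and the long exact homology sequence and
additivity give the claim.
\end{proof}

\section{L$^2$-Betti Numbers of Restrictions and Group Actions}\label{sec:betti}

Let $Y\subset X$ be a Borel set with conull saturation, and put $p=\chi_Y$.
Then $\mu(Y)>0$, since the saturation of a null set is null. The following
argument is modelled on Morita theory for rings with local units~\cite{AM}.

\begin{lem}\label{corner}
The $R$-submodule $L\subset A$ generated by $pA$ is dense, and it has a
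resolution $P_\bullet$ in which every $P_k$ is a direct sum of copies of $Rp$.
\end{lem}

\begin{proof}
If $E\subset t^{-1}(Y)$ is a bisection, then
$\chi_{s(E)}=\chi_E\,p\,\chi_E^*$ lies in the two-sided ideal $I$ of $R$
generated by $p$. Since $e\vee f=e+f-ef$ for projections in $B$, the ideal $I$
contains $\chi_Z$ whenever $Z$ is a finite union of such sets $s(E)$.

Countably many of these sets cover $s(t^{-1}(Y))=t(s^{-1}(Y))$. So $I$
contains projections $e\in B$ of trace arbitrarily close to $1$. They satisfy
$eA\subset L$, whence $L$ is dense.

An $R$-module $K$ that is generated by $pK$ is a quotient of a direct sum of
copies of $Rp$, through the maps $x\mapsto xy$ with $y\in pK$. This applies to
$L$. To continue the resolution, it suffices to show that it applies to every
submodule $K$ of a direct sum of copies of $Rp$. An element $y\in K$ has
finitely many non-zero components. By~\ref{bisections}(i) each is a finite sum
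of terms $a\chi_E$ with bisections $E\subset t^{-1}(Y)$. Let $Z$ be the union
of all the sets $s(E)$ that occur. Then $y=\chi_Zy\in IK$, and $IK$ is the
submodule generated by $pK$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{intro1}]
Take $L$ and $P_\bullet$ from~\ref{corner}. Then $P_\bullet$ is a projective
$R$-resolution of $L$, and $pP_\bullet$ is a free $pRp$-resolution of
$pL=pA$. So the complex $C_\bullet=p\NC p\otimes_{pRp}pP_\bullet$ computes
$\betti_n(\gr_{|Y})$. The natural chain map
\[\NC p\otimes_{p\NC p}C_\bullet=\NC p\otimes_{pRp}pP_\bullet
\longrightarrow\NC\otimes_RP_\bullet,\qquad x\otimes y\mapsto x\otimes y,\]
is an isomorphism, since on each summand $Rp$ it is the identity of $\NC p$.
Now~\ref{comparison} with $S=R$ and~\ref{induction} with $\MC=p\NC p$ give
\[\betti_n(\gr)=\dim_\NC\tor_n^R(\NC,L)
=\dim_\NC H_n(\NC p\otimes_{p\NC p}C_\bullet)
=\mu(Y)\cdot\betti_n(\gr_{|Y}).\qedhere\]
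\end{proof}

Now let a countable group $G$ act on $(X,\mu)$ by measure preserving Borel
automorphisms. The \emph{action groupoid} $X\rtimes G$ is the set $X\times G$
with
\[s(x,g)=x,\qquad t(x,g)=g^{-1}x,\qquad (x,g)(g^{-1}x,h)=(x,gh).\]
If the action is essentially free, then $(x,g)\mapsto(x,g^{-1}x)$ identifies
it with the orbit equivalence relation $\RC$ over an invariant conull set. So
theorem~\ref{intro2} is a case of the following statement, in which freeness
plays no role.

\begin{thm}\label{main}
$\betti_n(X\rtimes G)=\betti_n(G)$.
\end{thm}

\begin{proof}
Let $\gr=X\rtimes G$. The unitaries $u_g=\chi_{X\times\{g\}}$ satisfy
$u_gu_h=u_{gh}$ and $\tau(u_g)=0$ for $g\ne1$. They therefore give an inclusion
$\CC G\subset R$ and a trace preserving inclusion $\NC(G)\subset\NC$. They also
normalize $A$, so $S=\bigoplus_{g\in G}Au_g$ is a subring of $R$.

This subring is dense. For $r\in R$ and a finite set $F\subset G$ put
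\[X_F=\{x\in X;\ r(x,g)=0\text{ for all }g\notin F\}.\]
Then $\chi_{X_F}r\in S$, and the sets $X_F$ exhaust $X$ as $F$ grows, since
each $r(x,\cdot)$ has finite support.

As a right $\CC G$-module, $S=A\otimes_\CC\CC G$ is free. The map
$r\otimes1\mapsto r\cdot1$ is an isomorphism of $S$-modules
$S\otimes_{\CC G}\CC\to A$. Hence, if $P_\bullet$ is a free
$\CC G$-resolution of $\CC$, then $S\otimes_{\CC G}P_\bullet$ is a free
$S$-resolution of $A$. We conclude that
\begin{align*}
\betti_n(\gr)
&=\dim_\NC\tor_n^S(\NC,A)&&\text{by~\ref{comparison} with $L=M=A$}\\
&=\dim_\NC H_n(\NC\otimes_{\CC G}P_\bullet)\\
&=\dim_{\NC(G)}H_n(\NC(G)\otimes_{\CC G}P_\bullet)
&&\text{by~\ref{induction} with $p=1$, $\MC=\NC(G)$}\\
&=\betti_n(G).&&\qedhere
\end{align*}
\end{proof}

\end{document}
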